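\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\om}{\omega}
\newcommand{\toe}{\stackrel{=}{\longrightarrow}}
\newcommand{\up}{\rightsquigarrow}
\DeclareMathOperator{\fix}{Fix}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\title{Diagrams of links and fixed point indices for orientation preserving homeomorphisms of the open unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theorems of Handel, Le Calvez and Xavier give a fixed point for an orientation preserving homeomorphism of the open disk whose orbits form certain cycles of links at infinity. We treat an arbitrary finite set of links and determine all that it forces about fixed point indices. Either there is a simple closed curve of index $1$, or the compact faces of a diagram of the links correspond to disks with disjoint interiors and exactly the same indices. Endpoints may coincide in any way, and the homeomorphism has to extend only to every other endpoint. We deduce the complete list of possible indices, for every set of links and every choice of the endpoints at which an extension is assumed.
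\end{abstract}

\section{Introduction}

A \emph{link} is an ordered pair $(\alpha,\om)$ of distinct points of the circle $S^1$ bounding $\D=\{z\in\C:|z|<1\}$. Let $\K=\{(\alpha_i,\om_i)\}$ be a set of $n$ links, and let $\ell\subset S^1$ be the set of their endpoints. A homeomorphism $f$ of $\D$ \emph{realizes} $\K$ if there are points $z_i\in\D$ with
$$\lim_{k\to-\infty}f^k(z_i)=\alpha_i,\qquad \lim_{k\to+\infty}f^k(z_i)=\om_i .$$
All homeomorphisms in this article preserve the orientation.

For $a,b\in\ell$, write $a\to b$ if $b$ is the next point of $\ell$ after $a$, and $a\toe b$ if $a=b$ or $a\to b$. Suppose that the links are indexed by $\Z/n\Z$, $n\geq3$, and that the endpoints of consecutive links alternate on $S^1$. They form an \emph{elliptic cycle} if $\om_{i-1}\toe\alpha_{i+1}\to\om_i$ for all $i$. They form a \emph{hyperbolic cycle} if $n$ is even and $\alpha_i\to\alpha_{i-1}\toe\om_{i+1}\to\om_i\toe\alpha_{i+2}$ for all even $i$. The links $(\alpha,\om)$ and $(\om,\alpha)$ are \emph{opposite}, and a cycle containing opposite links is \emph{degenerate}.

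Handel \cite{H} proved that a homeomorphism of the closed disk realizing an elliptic cycle with distinct endpoints has a fixed point in $\D$. Le Calvez \cite{LC06} required an extension to $\ell$ only, and obtained a simple closed curve of index $1$. He gave another proof in \cite{LC21}. Xavier \cite{X1} found a fixed point whenever the endpoints are distinct and the chords bound a convex polygon of non-zero index. She then allowed coincidences in cycles.

\begin{teo}[Xavier \cite{X2}]\label{xavier}
A homeomorphism of $\D$ that realizes an elliptic or hyperbolic cycle and extends to a homeomorphism of $\D\cup\ell$ has a fixed point. If the cycle is elliptic and non-degenerate, it has a simple closed curve of index $1$.
\end{teo}

Examples in \cite{X2} show that a degenerate elliptic cycle need not give index $1$, and that a hyperbolic cycle need not give a negative index. We show that there is nevertheless an exact index theorem, valid for every set of links.

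A \emph{diagram} of $\K$ is a family of smooth simple arcs from $\alpha_i$ to $\om_i$, with interiors in $\D$, such that no point of $\D$ lies on three arcs, and two arcs meet in $\D$ only if their endpoints are four distinct alternating points, in which case they meet once and transversally. A small generic perturbation of the straight chords is a diagram. Each pair of opposite links can be pulled apart in either of two ways.

A \emph{face} is the closure of a relatively compact component of the complement of the arcs in $\D$. It is a polygon $F$ with oriented sides. Let $s(F)$ be the number of corners at which the two sides both begin or both end. As in \cite{X1}, put
$$i(F)=1-\tfrac12 s(F).$$

A point $p\in\ell$ is \emph{regular} for $f$ if $f$ or $f^{-1}$ extends continuously to $\D\cup\{p\}$. The extension then fixes $p$. Our hypothesis at infinity is:

\medskip
\noindent(E)\quad\emph{Of any two consecutive points of $\ell$, at least one is regular.}
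\medskip

A set $X$ is \emph{free} if $f(X)\cap X=\emptyset$. As in \cite{LC06}, $f$ is \emph{recurrent} if there are pairwise disjoint free open disks $U_j$, $j\in\Z/r\Z$, $r\geq1$, and integers $k_j\geq1$ with $f^{k_j}(U_j)\cap U_{j+1}\neq\emptyset$. By Franks' lemma \cite{F}, \cite[Proposition 1.3]{LC06}, a recurrent homeomorphism has a simple closed curve of index $1$.

Here is our main result.

\begin{teo}\label{main}
Let $f$ be a homeomorphism of $\D$ that realizes a finite set of links $\K$ and satisfies {\rm(E)}. Then either $f$ is recurrent, or there are a diagram of $\K$ and a homeomorphism $h$ of $\D$ such that, for every face $F$, the curve $h(\partial F)$ contains no fixed point and
$$i\big(f,h(\partial F)\big)=i(F)\leq0 .$$
If $\K$ has no opposite links, the diagram can be prescribed arbitrarily.
\end{teo}

The links impose no other restriction on the indices.

\begin{teo}\label{opt}
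Let $\K$ be a finite set of links and let $k_1,\dots,k_r$ be integers, $r\geq0$. The following are equivalent.
\begin{enumerate}
\item Some homeomorphism of $\D$ realizes $\K$, satisfies {\rm(E)}, and has exactly $r$ fixed points, of indices $k_1,\dots,k_r$.
\item There is such a homeomorphism which extends by the identity to $S^1$.
\item Either some subfamily of the $k_j$ has sum $1$, or there are a diagram of $\K$ and pairwise disjoint, possibly empty, sets $I_F\subset\{1,\dots,r\}$ with $\sum_{j\in I_F}k_j=i(F)$ for every face $F$.
\end{enumerate}
\end{teo}

Say that $\K$ \emph{forces} a property if it holds for every homeomorphism that realizes $\K$ and satisfies (E). Combining Theorem \ref{main} with Theorem \ref{opt}, applied to the list of the non-zero face indices, gives:

\begin{cor}
The set $\K$ forces a fixed point if and only if every diagram of $\K$ has a face of non-zero index. It forces a simple closed curve of index $1$ if and only if every diagram has a face of index $1$.
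\end{cor}

We can also say what remains true when (E) fails. For any $R\subset\ell$, define $\K_R$ by identifying the points in each maximal run of consecutive points of $\ell\setminus R$, and deleting the links whose two endpoints get identified.

\begin{teo}\label{ext}
If $f$ realizes $\K$ and is regular at the points of $R$, then the conclusion of Theorem \ref{main} holds for $\K_R$. The finite lists of fixed point indices of such homeomorphisms are exactly those given by Theorem \ref{opt} for $\K_R$.
\end{teo}

Let us compare these statements with the earlier ones.

\subsubsection*{Theorem \ref{xavier} holds with an exact index.}
A diagram of a cycle has a single face. Its index is $1$ for a non-degenerate elliptic cycle, and $1-m$ for a non-degenerate hyperbolic cycle of order $2m$. Degenerate cycles have order $4$, and their face has index $\pm1$. Thus a hyperbolic cycle of order $2m$ forces a curve of index $1$ or $1-m$, and a degenerate elliptic cycle forces a curve of index $1$ or $-1$. Both alternatives occur, which explains the examples of \cite{X2}.

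\subsubsection*{Polygons may have coinciding endpoints.}
Suppose that $\K$ consists of the lines supporting the sides of a compact convex polygon $P\subset\D$. Then $P$ is a face and there are no opposite links. So $\K$ forces a curve of index $1$ or $i(P)$, whatever the coincidences in $\ell$.

\subsubsection*{Fixed points can be counted.}
Suppose that $\fix(f)$ is finite and that all indices are $\pm1$. Under the hypotheses of Theorem \ref{main}, either some fixed point has index $1$, or there are at least $\sum_F|i(F)|$ fixed points, for a diagram with no face of index $1$. For every such diagram this number is attained.

\subsubsection*{Handel's theorem needs only half of its extension hypothesis.}
In an elliptic cycle with distinct endpoints, the $\alpha_i$ and the $\om_i$ alternate. Continuity of $f$ at the points $\om_i$ alone therefore gives a curve of index $1$. If regularity is dropped at both $\alpha_{i+1}$ and $\om_i$, for a single $i$, then $\K_R$ has no face, and Theorem \ref{ext} gives an example without fixed points.

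\bigskip
We use the free brick decompositions of Sauzet \cite{Sa} and Le Calvez. Building chains of bricks at infinity from translation arcs is an idea of \cite{LC06}, also used in \cite{X1,X2}. Ordering the bricks totally to get a foliation or a Morse theoretical picture comes from \cite{LC05,LC21}. For homeomorphisms without fixed points, Schuback \cite{S1,S2} studied the simplest configurations of finitely many transverse trajectories. The new steps here are the separation of arbitrarily many half-orbits at infinity, and the transfer of a whole diagram, with its indices, to the complement of the fixed point set.

Section \ref{prel} collects the tools. Section \ref{tech} constructs disjoint tails for the orbits and a Lyapunov function adapted to them. Theorem \ref{main} is proved in Section \ref{proof}, and Theorems \ref{opt} and \ref{ext} in Section \ref{last}.

\section{Preliminaries}\label{prel}

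Until the end of Section \ref{proof}, \textbf{$f$ is non-recurrent} and $M=\D\setminus\fix(f)$. The words \emph{proper}, \emph{bounded} (that is, relatively compact) and \emph{infinity} refer to $\D$ unless stated otherwise. We write $\D\cup\{\infty\}$ for the one point compactification.

\subsection{Brouwer theory background.}

A free arc has a free open disk as a neighbourhood. Hence $M$ contains no periodic point, and
\begin{equation}\label{free}
\text{a free arc contains at most one point of each orbit.}
\end{equation}
A \emph{translation arc} is an arc $\gamma$ from $x\in M$ to $f(x)$ with $\gamma\cap f(\gamma)=\{f(x)\}$. It lies in $M$, and every subarc other than $\gamma$ is free. We need a local form of the classical construction of such arcs. Its first step is a version of the Brown--Kister theorem \cite{BK}.

\begin{lema}\label{arc}
If a connected open set $V\subset\D$ contains $x\in M$ and $f(x)$, then $V\cup f(V)$ contains a translation arc from $x$ to $f(x)$.
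\end{lema}

\begin{proof}
Let $W$ be the component of $V\cap M$ containing $x$. Suppose that $W$ is free. Then $W\neq V$, so there is a fixed point $y\in V\cap\partial W$. Define a continuous map $g$ on $V$ by $g=f$ on $W$ and $g=\mathrm{Id}$ elsewhere. As $g^{-1}(y)=\{y\}$, the degree of $g$ on a small disk around $y$ is the same over all points close to $y$. Take $w\in W$ close to $y$. The point $w$ has no preimage, while $f(w)$ has the two preimages $w$ and $f(w)$, both of local degree $1$. This contradiction shows that $W$ is not free.

Take a non-free closed disk in $W$ with $x$ in its interior, and shrink it to $x$. We meet a disk $B$ with free interior and a point $u\in\partial B$ with $f(u)\in\partial B$. Choose an arc $\sigma_1\sigma_2$ through the interior of $B$, where $\sigma_1$ goes from $u$ to $x$ and $\sigma_2$ from $x$ to $f(u)$. It is a translation arc. By \eqref{free}, $f^2(\sigma_1)\cap\sigma_2=\emptyset$. So $\sigma_2f(\sigma_1)$ is a translation arc from $x$ to $f(x)$.
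\end{proof}

In particular, every component of $M$ is invariant.

\subsection{Brick decompositions}

A \emph{brick decomposition} of $M$ is given by a locally finite trivalent graph, its \emph{skeleton}. The \emph{bricks} are the closures in $M$ of the complementary components. Two bricks are \emph{neighbours} if they share an edge. The decomposition is \emph{free} if all bricks are free. By merging bricks, every free decomposition can be turned into a \emph{maximal} one, in which the union of two neighbours is never free.

Let $<$ be the transitive relation generated by: $b<b'$ if $f(b)\cap b'\neq\emptyset$. Put $[b]_>=\{b':b'>b\}$ and $[b]_<=\{b':b'<b\}$.

\begin{prop}[\cite{Sa,LC06,LC21}]\label{bricks}
In a maximal free decomposition of $M$:
\begin{enumerate}
\item the relation $<$ is a strict partial order, and neighbours are comparable;
\item every brick $b$ has a larger and a smaller neighbour, and $[b]_>$ and $[b]_<$ are connected.
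\end{enumerate}
\end{prop}

\begin{proof}
See \cite[Section 4]{LC21} for item 1, and \cite[Proposition 2.7]{X2}, which quotes \cite{LC06}, for item 2. Since \cite{LC21} allows for ``singular'' bricks, we explain how item 2 follows from the results there.

It is proved in \cite[Section 4]{LC21} that $[b]_<$ is connected if $b$ has a smaller neighbour. It is also proved that otherwise $\partial b$ is a single line, whose two ends accumulate on one component of $\fix(f)\cup\{\infty\}$. Assume this second case. In an invariant plane complementary to that component, $b^-=f^{-1}(b)$, $b$ and $b^+=f(b)$ are disjoint closed half-planes. Join them by a compact tripod $Y\subset M$.

Every neighbour of $b$ meets $b^+$ and misses $b^-$. So the neighbours touching the half of $\partial b$ that faces $b^-$ all meet $Y$, and form a finite set $\Phi$. For all but finitely many neighbours $c$, the set $f^{-1}(c)$ misses $Y$ and touches the half of $\partial b^-$ that faces $b$. As it meets $b$, it meets a brick of $\Phi$, so $c$ is larger than an element of $\Phi$. On the other hand, for every neighbour $c$ the set $f^{-1}(c)$ meets $b^-$ and $b$, hence $\partial b$. So $c$ is larger than another neighbour. An infinite decreasing sequence of neighbours, starting from a minimal element of $\Phi$, gives a contradiction. Apply the same argument to $f^{-1}$.
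\end{proof}

\subsection{Arrangements of lines.}

An \emph{arrangement} is a finite labelled family of proper oriented lines in $\D$ that meet in finitely many transverse double points. Up to a homeomorphism of $\D$, it consists of smooth arcs with distinct endpoints on $S^1$. Its \emph{type} is the cyclic order of the labelled endpoints. It is \emph{reduced} if any two lines meet at most once. Faces are defined as for diagrams. A \emph{triangle move} pushes one side of a triangular face across the opposite corner.

The next lemma is classical, and we recall the argument, which is in the style of Steinitz.

\begin{lema}\label{moves}
Two reduced arrangements of the same type are related by triangle moves and a homeomorphism of $\D$.
\end{lema}

\begin{proof}
Choose an arc $c$ whose endpoints bound an interval $I\subset S^1$ that does not contain both endpoints of any other arc. Let $Q$ be the half-disk between $c$ and $I$. Every other arc meeting $Q$ crosses it from $c$ to $I$.

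Suppose that two arcs cross inside $Q$. Consider the triangles in $Q$ bounded by $c$ and two arcs $a,a'$, such that the side on $a$ has no crossing in its interior. Take a minimal one. An arc entering it must cross the sides on $c$ and $a'$. The one that crosses $a'$ nearest to $c$ would give a smaller triangle of the same kind. So our triangle is a face, and a move removes one crossing from $Q$.

We may therefore assume that neither arrangement has a crossing inside $Q$. Their parts outside $Q$ are then reduced arrangements of the same type with one arc fewer, and we conclude by induction.
\end{proof}

\section{Tails and Lyapunov functions.}\label{tech}

Let $f$ satisfy the hypotheses of Theorem \ref{main}. If $\ell$ has fewer than four points, diagrams have no face and there is nothing to prove. So we assume that it has at least four points, and hence at least two regular ones.

\subsection{Disjoint tails at infinity.}

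We have $2n$ \emph{half-orbits} $e=(x^k)_{k\geq0}$. They are \emph{forward}, with $x^k=f^k(z_i)$, or \emph{backward}, with $x^k=f^{-k}(z_i)$. Let $p(e)\in\ell$ be the limit of $e$.

A \emph{tail} of $e$ is a proper polygonal half-line $T\subset M$, cut into consecutive free arcs $T_0,T_1,\dots$, such that $T_m$ contains a point $x^{k_m}$ in its interior and $k_0<k_1<\cdots$. It is forward or backward according to $e$, and we put $p(T)=p(e)$. We do not require $T$ to converge to $p(T)$.

A \emph{sleeve} of $T$ is a properly embedded closed half-strip $S$ which is a regular neighbourhood of $T$. For $N\geq0$ put
$$S^{[N]}=\bigcup_{|j|\leq N}f^j(S).$$
Let $\widehat S^{[N]}$ be the union of $S^{[N]}$ and the bounded components of its complement, which we call \emph{pockets}.

\begin{lema}\label{hull}
If a sequence of points of pockets tends to infinity, so do the pockets containing them. If $S^{[N]}$ misses some proper half-line, then $\widehat S^{[N]}$ is a closed half-plane bounded by a proper line. If $S^{[N]}$ converges to $p\in S^1$, so does $\widehat S^{[N]}$.
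\end{lema}

\begin{proof}
By \eqref{free}, $T$ meets $f(T)$ outside every compact set. So $S^{[N]}$ has connected interior and only one end, and $S^{[N]}\cup\{\infty\}$ is a locally connected continuum without cut points in the sphere $\D\cup\{\infty\}$. The complementary components of such a continuum are Jordan domains, and their diameters tend to $0$ \cite[\S61]{K}. This gives the first assertion.

Since $S^{[N]}$ has one end, at most one component is unbounded. Under the second hypothesis there is one, and $\widehat S^{[N]}$ is its complement. Under the third, the boundary line together with $p$ is a Jordan curve, whose interior is that of $\widehat S^{[N]}$.
\end{proof}

A half-orbit $e$ is \emph{attached} to a tail $T$ if there is $N$ such that, for \emph{every} sleeve $S$ of $T$, the set $\widehat S^{[N]}$ contains infinitely many points of $e$. A half-orbit is attached to each of its own tails.

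\begin{prop}\label{tails}
There is a finite family of pairwise disjoint tails such that:
\begin{enumerate}
\item every half-orbit $e$ is attached to a tail $T$ of the family with $p(T)=p(e)$;
\item in the cyclic order at infinity, the tails with a given $p(T)$ are consecutive, and these groups follow the cyclic order of $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat the half-orbits one at a time. We take first one half-orbit at each regular point, then the other ones with a regular limit, and finally the remaining ones. Put $N_r=4^{2n-r}$. After $r$ steps, item 1 will hold for the first $r$ half-orbits, and the tails $T^s$ built so far will have sleeves $S_s$ such that
\begin{quote}
the sets $S_s^{[N_r]}$ are pairwise disjoint, and $S_s^{[N_r]}$ converges to $p(T^s)$ whenever this point is regular.
\end{quote}
This property persists when the sleeves are made thinner.

Let $e=(x^k)$ be the next half-orbit. Put $p=p(e)$, $N=N_{r+1}$ and $Z_s=\widehat S_s^{[4N]}$. By Lemma \ref{hull}, the $Z_s$ are disjoint closed half-planes. If $p(T^s)$ is not regular, then every regular point already has a tail converging to it, and $Z_s$ misses these tails. By (E), the only non-regular point of $\ell$ at which $Z_s$ accumulates is then $p(T^s)$. Item 2 follows from this, at every step.

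Suppose first that, for some $s$ and every sleeve $S$ of $T^s$, the set $\widehat S^{[4N]}$ contains infinitely many points of $e$. Then $e$ is attached to $T^s$. We have $p=p(T^s)$, by convergence if $p(T^s)$ is regular, and by the previous paragraph otherwise. No new tail is needed.

In the remaining case, we can thin the sleeves so that $x^k\in G=\D\setminus\bigcup_sZ_s$ for all large $k$. We build a new tail in three steps.

\medskip
\noindent\textbf{I. Joining consecutive points in $G$.}
We claim that, for large $k$, there is a connected open set $V_k\subset G$ containing $x^k$ and $x^{k+1}$, such that the $V_k$ tend to infinity, and converge to $p$ if $p$ is regular.

If $p$ is regular and has no tail yet, small half-disks around $p$ will do. Otherwise, some tail has already been built at a regular point other than $p$. Near infinity, $G$ consists of \emph{channels}, one between each $Z_s$ and the next in the cyclic order. The set $Z_s$ contains both $T^s$ and $f^{-1}(T^s)$. So, near infinity, the channel following $Z_s$ lies between $f^{-1}(T^s)$ and the next half-line of the family $(f^{-1}(T^{s'}))_{s'}$. As $f$ preserves the orientation, the image of this channel lies between $T^s$ and the next tail. Therefore $x^k$ and $x^{k+1}$ lie in the same channel for large $k$.

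This proves the claim if $p$ is not regular. Suppose that $p$ is regular, and that $q$ of the sets $Z_s$ converge to $p$. By the Schoenflies theorem, $p$ has arbitrarily small neighbourhoods whose traces on $G$ consist of $q+1$ connected sectors. These lie in different channels, because there is a tail at another point. The claim follows.

\medskip
\noindent\textbf{II. Translation arcs.}
If $p$ is regular, we assume that it is $f$ which extends to $p$. The other case is symmetric. Lemma \ref{arc} gives a translation arc $\gamma'_k\subset V_k\cup f(V_k)$ between $x^k$ and $x^{k+1}$. It misses every $S_s^{[4N-1]}$. Consider the translation arcs $f^N(\gamma_k')$, and renumber them as $\gamma_k$, $k\geq k_0$, so that $\gamma_k$ joins $x^k$ and $x^{k+1}$.

For $|j|\leq N$, the arcs $f^j(\gamma_k)$ miss every $S_s^{[N]}$, since $3N\leq4N-1$. They tend to infinity with $k$. They converge to $p$ if $p$ is regular, since they are images of the arcs $\gamma_k'$ by non-negative powers of $f$. Choose open neighbourhoods $U_k$ of $\gamma_k$ with the same properties.

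\medskip
\noindent\textbf{III. The new tail.}
We construct free polygonal closed disks $E_k$, $k\geq k_0$, with $x^k$ in the interior of $E_k$. Start with a small disk $E_{k_0}\subset U_{k_0}$. Suppose that $E_{k_0},\dots,E_k$ are built. By \eqref{free} they do not contain $x^{k+1}$. Follow $\gamma_k$ from $x^{k+1}$ until it first meets one of them. This happens before reaching $x^k$, so the subarc obtained is free. Thicken it to a free disk $E_{k+1}\subset U_k$ that meets exactly one earlier disk, along an arc of its boundary.

The disks form an infinite locally finite tree. By K\"onig's lemma it has an infinite branch starting at $E_{k_0}$, along which the indices increase. The union $S$ of the disks of this branch is a sleeve of a tail of $e$. By the choice of the $U_k$, the set $S^{[N]}$ has the required properties.
\end{proof}

\subsection{A Lyapunov function without critical points.}

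We fix the tails of Proposition \ref{tails}. A \emph{flow box} for a function $H$ is a chart in which $H$ is the vertical coordinate.

\begin{prop}\label{lyap}
There is a continuous function $H:M\to\R$ such that:
\begin{enumerate}
\item $H\circ f>H$;
\item for every $c$, each component of $\{H>c\}$ is mapped into itself by $f$, and each component of $\{H<c\}$ is mapped into itself by $f^{-1}$;
\item every point of $M$ lies in a flow box;
\item after its first arc, $H$ is strictly increasing along each forward tail, and strictly decreasing along each backward tail.
\end{enumerate}
\end{prop}

\begin{proof}
Thicken the arcs $T_m$ of the tails to free polygonal disks forming disjoint half-strips. Complete these to a free polygonal brick decomposition of $M$, and merge bricks to make it maximal. The bricks containing $T_0,T_1,\dots$ form a strictly increasing sequence if $T$ is forward, and a strictly decreasing one if $T$ is backward. There are countably many bricks. So we can choose bounded open intervals $J_b$ with disjoint closures, with $J_b$ to the left of $J_{b'}$ whenever $b<b'$.

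By local finiteness, the bricks have neighbourhoods $O_b$ such that $f(O_b)$ meets $O_{b'}$ only if $f(b)$ meets $b'$. Triangulate $M$ so that the bricks and the tails are subcomplexes, and each triangle meeting $b$ lies in $O_b$. Assign to each vertex a brick containing it, and let $V_b$ be the set of vertices assigned to $b$. If we subdivide barycentrically before making this assignment, then each $V_b$ spans a connected graph, and an edge joins $V_b$ to $V_{b'}$ exactly when $b$ and $b'$ are neighbours.

We define $H$ on $V_b$ with distinct values in $J_b$, by the method of $st$-numberings \cite{LEC}. Add to the graph spanned by $V_b$ two adjacent vertices $s$ and $t$. Join $s$ to the vertices adjacent to some $V_{b'}$ with $b'<b$, and $t$ to those adjacent to some $V_{b'}$ with $b'>b$. The resulting graph has no cut vertex. For $s$ and $t$ this follows from Proposition \ref{bricks} and the connectedness of $V_b$. For the other vertices it holds because the graph of a triangulated surface has no cut vertex.

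Give $s$ and $t$ the values $\inf J_b$ and $\sup J_b$. The tails that pass through $b$ after their first arc define paths from $s$ to $t$ with disjoint interiors. Give increasing values to the vertices of these paths. Then go through an enumeration of $V_b$. If the current vertex has no value, Menger's theorem gives a finite path through it, joining two distinct vertices that have values, whose interior vertices have none. Give them new values, monotone along the path and between the values of its endpoints. In the end, every vertex of $V_b$ is the origin of an increasing edge path leading to a larger neighbour of $b$, and of a decreasing one leading to a smaller neighbour.

Extend $H$ affinely to the triangles. Item 4 holds by construction. If $f(\tau)$ meets $\tau'$ for two triangles $\tau,\tau'$, then the brick of each vertex of $\tau'$ is larger than the brick of each vertex of $\tau$. This gives item 1.

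A component $A$ of $\{H>c\}$ contains a vertex $v$, say $v\in V_b$. The vertices assigned to $[b]_>$ span a connected graph, on which $H>c$. An increasing path joins $v$ to this graph, so $A$ contains it. Hence $A$ contains the triangle in which $f(v)$ lies. As $f(A)$ is a connected subset of $\{H>c\}$, we get $f(A)\subset A$. The other half of item 2 is symmetric.

Item 3 has to be checked only at a vertex $v$. Put $c=H(v)$. Around $v$, sectors with $H>c$ and $H<c$ alternate, and both kinds occur. By item 2, all upper sectors lie in the component of $\{H>c\}$ containing $f(v)$. Likewise all lower sectors lie in one component of $\{H<c\}$. With four or more sectors, we would get two closed curves in $\D$ that meet only at $v$ and cross there. So there are two sectors, and $v$ lies in a flow box.
\end{proof}

The components of the level sets of $H$ are the \emph{leaves} of a foliation of $M$. A path is \emph{increasing} if $H$ is strictly increasing along it. We write $u\up v$ if $u=v$ or if an increasing path goes from $u$ to $v$.

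\begin{prop}\label{path}
For every $z\in M$ we have $z\up f(z)$.
\end{prop}

\begin{proof}
We work in a component $M_0$ of $M$. Its compactification by ends is a sphere $\Sigma$. The ends correspond to the components of $(\D\cup\{\infty\})\setminus M_0$, each of which contains a fixed point or $\infty$. So $f$ extends to $\Sigma$ and fixes every end. For $c\in\R$ put
$$P_c=\{w\in M_0: H(f^{-1}(w))<c<H(w)\}.$$

\noindent\textbf{I. The components of $P_c$.}
Let $\lambda$ be a leaf of level $c$. Let $A$ and $A^-$ be the components of $\{H>c\}$ and $\{H<c\}$ adjacent to it. By Proposition \ref{lyap}, $f(\lambda)\subset A$ and $f^{-1}(\lambda)\subset A^-$. Call upper side of $f(\lambda)$ the image of the upper side of $\lambda$.

There is a component $\Omega_\lambda$ of $\Sigma\setminus(\overline\lambda\cup f(\overline\lambda))$ which borders $\lambda$ only from above and $f(\lambda)$ only from below. Indeed, if $\overline\lambda$ is an arc between two ends, then $f(\overline\lambda)$ has the same endpoints, and we use that $f$ preserves the orientation. Otherwise $\overline\lambda$ is a Jordan curve. Then $f(\lambda)\subset A$ lies above $\lambda$, and $\lambda\subset f(A^-)$ lies below $f(\lambda)$. We take the region between the two curves.

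The connected set $A^-$ misses $\lambda\cup f(\lambda)$ and borders $\lambda$ from below, so it misses $\Omega_\lambda$. Thus $\Omega_\lambda$ misses $f^{-1}(\overline\lambda)\cup\overline\lambda$. It borders $\lambda$ from above, while $f^{-1}(\Omega_\lambda)$ does not. So $\Omega_\lambda$ is free, and in particular contains no end.

The components of $\{H<c\}$ are invariant under $f^{-1}$, and those of $\{H\circ f^{-1}>c\}$ under $f$. They all miss $\lambda\cup f(\lambda)$, and none can be contained in the free set $\Omega_\lambda$. So they miss $\Omega_\lambda$. As $H$ is an open map, $\Omega_\lambda\subset P_c$. Hence $\Omega_\lambda$ is a component of $P_c$, with boundary $\lambda\cup f(\lambda)$ in $M_0$.

Conversely, every component of $P_c$ has a boundary point in $M_0$. This point lies on some leaf $\lambda$ of level $c$ or on its image, and the component is then $\Omega_\lambda$. So the components of $P_c$ correspond bijectively to the leaves of level $c$.

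\medskip
\noindent\textbf{II. Varying the level.}
For $H(z)<c<H(f(z))$, let $\lambda_c$ be the leaf of level $c$ with $f(z)\in\Omega_{\lambda_c}$. For the two extreme values of $c$, let $\lambda_c$ be the leaf through $z$ or through $f(z)$.

Fix an interior value $c$ and a short vertical segment $\sigma$ crossing $\lambda_c$ in a flow box. Join $f(z)$ to the upper part of $\sigma$ by a path in $\Omega_{\lambda_c}$. For $c'$ close to $c$, this path and the part of $\sigma$ above level $c'$ lie in $P_{c'}$. So $\lambda_{c'}$ is the leaf meeting $\sigma$ at level $c'$. The same conclusion holds at $c=H(f(z))$, with $\sigma$ through $f(z)$. It also holds at $c=H(z)$, with $\sigma$ through $z$, because $f(\sigma)$ joins $f(z)$ within $P_{c'}$ to the image of that leaf.

By compactness, $z$ is joined to $f(z)$ by finitely many increasing vertical segments and arcs of leaves. Tilting the arcs of leaves slightly gives an increasing path.
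\end{proof}

\section{Proof of the main result}\label{proof}

We first represent the links by increasing lines. We then bring these lines into the position of a diagram, and finally compute the indices.

\subsection{Increasing lines.}

\begin{lema}\label{connect}
Suppose that a half-orbit $e$ of $z_i$ is attached to one of our tails $T$. Then $e$ and $T$ are both forward or both backward. There are points $t\in T$, arbitrarily far along $T$, with $z_i\up t$ in the first case and $t\up z_i$ in the second.
\end{lema}

\begin{proof}
Since $H$ is monotone along $T$, flow boxes give a thin sleeve $S$ with the following property. Every $w\in S$ outside a compact set satisfies $t'\up w\up t$, for points $t,t'\in T$ that tend to infinity with $w$.

For some $N$ and infinitely many $k$, the point $x^k$ of $e$ lies in $S^{[N]}$ or in a pocket. By Proposition \ref{path}, an increasing path starts at $f^{-N}(x^k)$ and passes through its whole forward orbit. This path is unbounded. So it meets
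$$f^{-N}(S^{[N]})=\bigcup_{j=0}^{2N}f^{-j}(S),$$
either at its origin or on the boundary of the image of the pocket. By Lemma \ref{hull}, the meeting point $u$ tends to infinity with $k$. As $u\up f^j(u)\in S$ for some $0\leq j\leq2N$, we obtain the first of the relations
$$f^{-N}(x^k)\up t_k,\qquad t'_k\up f^N(x^k),$$
where $t_k,t'_k\in T$ tend to infinity. The second is obtained in the same way from the backward orbit of $f^N(x^k)$.

If $e$ is forward and $T$ backward, then for $k'\gg k$ we get
$$H(t_k')\leq H(f^N(x^k))<H(f^{-N}(x^{k'}))\leq H(t_{k'}),$$
although $t_{k'}$ lies further along $T$ than $t'_k$. This is impossible, and so is the symmetric case. The last assertion follows from the two relations above.
\end{proof}

For each $i$, Proposition \ref{tails} and Lemma \ref{connect} give a proper increasing line $\Gamma_i\subset M$. It comes in along a backward tail $T$ with $p(T)=\alpha_i$, passes through $z_i$, and leaves along a forward tail $T'$ with $p(T')=\om_i$. It is simple because it is increasing.

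In a flow box, an increasing path is a graph over the vertical coordinate, so it can be pushed sideways. When several lines use the same tail, replace it by disjoint parallel copies. Then put the remaining compact parts in general position. We obtain an arrangement of increasing lines. By item 2 of Proposition \ref{tails}, its type is obtained from $\K$ by splitting each point of $\ell$ into consecutive points.

\subsection{From the lines to a diagram.}

Suppose that two of the lines meet at points $x$ and $y$ with $H(x)<H(y)$. Both run from $x$ to $y$. Exchange their subarcs between $x$ and $y$, and push them apart at these two points. The new lines are increasing, the type is unchanged, and there are two crossings fewer. So we may assume that the arrangement is reduced.

Every triangle move can be performed with increasing lines. Indeed, label the corners of a triangular face so that $H(a)<H(b)<H(c)$. Replace the side from $a$ to $c$ by a parallel copy of the increasing path from $a$ through $b$ to $c$, running just outside the triangle. Up to isotopy this is the triangle move. By Lemma \ref{moves}, every reduced arrangement of our type is homeomorphic to an arrangement of increasing lines.

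Now choose a diagram of $\K$, subject to a single condition. For each pair of opposite links, the two arcs must reach one of their common endpoints in the order given by our type. In a small half-disk around each $p\in\ell$, replace the arcs ending at $p$ by segments in general position, ending at distinct points of $S^1$ in the order given by the type.

Two arcs acquire a crossing only near a common endpoint, and such arcs did not cross before. Opposite arcs acquire at most one crossing. So the result is a reduced arrangement of our type, and the faces of the diagram are among its faces. Let $h$ be a homeomorphism of $\D$ taking it to an arrangement of increasing lines.

For a face $F$, the curve $h(\partial F)$ lies in $M$. It cannot be an increasing loop, so $s(F)\geq2$ and $i(F)\leq0$. The next lemma completes the proof of Theorem \ref{main}.

\subsection{The index of a face.}

\begin{lema}\label{index}
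For every face $F$ we have $i(f,h(\partial F))=i(F)$.
\end{lema}

\begin{proof}
The index is invariant under conjugacy, so we may assume that $h=\mathrm{Id}$ and that the increasing lines are smooth. Let $X$ be a unit vector field along $\partial F$ which equals the oriented tangent of the lines, except near the corners. There it turns from one direction to the other through the smaller angle, and it bisects this angle at the corner itself.

At a corner of exterior angle $\theta$, the tangent of $\partial F$ turns by $\theta$. The field $X$ turns by $\theta-\pi$ if the corner is counted in $s(F)$, and by $\theta$ otherwise. So $X$ has degree $1-s(F)/2=i(F)$. It remains to show that, for small $\varepsilon>0$, the loops
$$z\mapsto(z,f(z))\quad\text{and}\quad z\mapsto(z,z+\varepsilon X(z))$$
are homotopic in the space of pairs of distinct points of $\D$.

For $z$ on a line $\Gamma$, let $\Gamma_z^-$ be the closed half of $\Gamma$ that ends at $z$. On this half, $H\leq H(z)$. Let $z$ be a corner, lying on $\Gamma$ and $\Gamma'$. An increasing path from $z$ to $f(z)$ meets $\Gamma_z^-\cup\Gamma_z'^-$ only at $z$. It starts in the upper half of a flow box, which also contains the beginnings of the two outgoing halves. Hence $f(z)$ and $z+\varepsilon X(z)$ are joined by a path missing $\Gamma_z^-\cup\Gamma_z'^-$. Fix such a path at each corner.

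For a side $\sigma\subset\Gamma$ of $F$, consider the space
$$\{(z,w):z\in\sigma,\ w\in\D\setminus\Gamma_z^-\}.$$
Straightening $\Gamma$ shows that it is the product of an interval and a slit plane, so it is simply connected. It contains the restrictions of both loops to $\sigma$, and the paths fixed at the two ends of $\sigma$. This gives a homotopy over each side, and these homotopies agree at the corners.
\end{proof}

\section{Proof of Theorems \ref{opt} and \ref{ext}}\label{last}

We no longer assume non-recurrence. The examples all come from the following construction.

\begin{lema}\label{build}
Let $\Delta_1,\dots,\Delta_n$ be smooth simple oriented arcs, with interiors in $\D$ and endpoints on $S^1$, having finitely many intersection points in $\D$. Let $X$ be a smooth vector field on $\D$ with finitely many zeros, having positive scalar product with the tangent of each $\Delta_i$. Then there is a homeomorphism $f$ of $\D$, extending by the identity to $S^1$, such that:
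\begin{enumerate}
\item the fixed points of $f$ in $\D$ are the zeros of $X$, with the same indices;
\item each $\Delta_i$ contains any prescribed finite number of orbits going from its initial point to its final point.
\end{enumerate}
\end{lema}

\begin{proof}
Extend the tangent of $\Delta_i$ to a field $X_i$ with $\langle X_i,X\rangle>0$ on a neighbourhood of $\Delta_i\cap\D$ that stays away from the zeros of $X$. Multiply $X_i$ by a small positive function, so that its flow on $\Delta_i\cap\D$ is complete. Choose a finite union $\mathcal O_i\subset\Delta_i$ of orbits of the time-one map, missing the other arcs. Then cut $X_i$ off outside a thinner neighbourhood of $\Delta_i$ which misses every $\mathcal O_j$, $j\neq i$. Call the resulting field $Y_i$.

Put $Y_0=\varepsilon X$. Here $\varepsilon\geq0$ is a small smooth function that vanishes exactly on $\bigcup_i\mathcal O_i$, and is constant near the zeros of $X$. Let $f$ be the composition of the time-one maps of $Y_0,Y_1,\dots,Y_n$, in this order. On $\mathcal O_i$ it agrees with the time-one map of $Y_i$, which gives item 2.

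Take all the fields small enough, and tending to $0$ fast enough at $S^1$, that $f$ extends by the identity and the following holds. If $X(z)\neq0$, then along the path from $z$ to $f(z)$ the velocity is either zero or has positive scalar product with $X(z)$. Near the zeros of $X$ this holds because only $Y_0$ acts and its Lipschitz constant is small. Elsewhere it holds by continuity. The path is not constant, so $\langle f(z)-z,X(z)\rangle>0$. This gives item 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Clearly 2 implies 1. The index of a simple closed curve is the sum of the indices of the fixed points inside it. So Theorem \ref{main} and Franks' lemma show that 1 implies 3. Now assume 3.

Suppose that some of the $k_j$ add up to $1$. Join each $\alpha_i$ to $\om_i$ by a simple arc in $\D\setminus\{0\}$ along which the argument has positive derivative. Choose the arcs with finitely many intersections. Start with the rotation field around $0$. In a small disk around $0$, replace its zero by zeros having the indices that add up to $1$. In a small half-disk at a point of $S^1\setminus\ell$, insert zeros with the remaining indices. There is no obstruction to this, as the half-disk is unbounded. Apply Lemma \ref{build}.

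Suppose instead that we have a diagram and sets $I_F$. Near the arcs, choose a field $X$ having positive scalar product with their tangents. This is possible because the crossings are transverse. As in Lemma \ref{index}, $X$ has degree $i(F)$ on $\partial F$. So it extends over $F$ with zeros of indices $k_j$, $j\in I_F$, and no others. Extend it over the unbounded complementary regions, placing the remaining zeros in one of them. Apply Lemma \ref{build}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Choose disjoint closed arcs $I\subset S^1\setminus R$, each containing one maximal run in its interior. Let $\pi:\overline\D\to\overline\D$ be a continuous map that restricts to a homeomorphism of $\D$, collapses each $I$ to a point, and is otherwise injective. If $f$ realizes $\K$ and is regular on $R$, then $\pi f\pi^{-1}$ realizes $\K_R$ and satisfies (E). This proves the first assertion, and shows that a finite list of indices of $f$ satisfies condition 3 for $\K_R$.

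Conversely, take a list satisfying condition 3 for $\K_R$. If some of its terms add up to $1$, apply Theorem \ref{opt} to $\K$. Otherwise take the given diagram of $\K_R$, representing each run by an interior point of its arc $I$. For each deleted link, add a short arc with endpoints in the corresponding $I$, disjoint from all other arcs. This creates no face.

The construction above gives a homeomorphism with the required indices, extending by the identity, and having a separate orbit for each link of $\K$. The half-orbits whose limit should be in $R$ have the correct limit. Each of the others converges to a point of the correct arc $I$.

After a small conjugacy, the points of the latter half-orbits have pairwise distinct moduli. Slide each of them, apart from finitely many, along its circle $|z|=\mathrm{const}$ and within the sector of $I$, until it has the argument of the desired limit. This can be done by homeomorphisms supported in pairwise disjoint thin disks, which accumulate only on the arcs $I$. Conjugating by their product gives a homeomorphism that realizes $\K$, is regular on $R$, and has the same indices.
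\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. Brown and J. M. Kister, \emph{Invariance of complementary domains of a fixed point set}, Proc. Amer. Math. Soc. 91 (1984), 503--504.

\bibitem{F} J. Franks, \emph{Generalizations of the Poincar\'e--Birkhoff theorem}, Ann. of Math. 128 (1988), 139--151.

\bibitem{H} M. Handel, \emph{A fixed-point theorem for planar homeomorphisms}, Topology 38 (1999), 235--264.

\bibitem{K} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

\bibitem{LC05} P. Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. IH\'ES 102 (2005), 1--98.

\bibitem{LC06} P. Le Calvez, \emph{Une nouvelle preuve du th\'eor\`eme de point fixe de Handel}, Geom. Topol. 10 (2006), 2299--2349.

\bibitem{LC21} P. Le Calvez, \emph{Handel's fixed point theorem: a Morse theoretical point of view}, Acta Math. Sci. 41 (2021), 2149--2172; arXiv:2105.06169.

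\bibitem{LEC} A. Lempel, S. Even and I. Cederbaum, \emph{An algorithm for planarity testing of graphs}, in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215--232.

\bibitem{Sa} A. Sauzet, \emph{Application des d\'ecompositions libres \`a l'\'etude des hom\'eomorphismes de surface}, thesis, Universit\'e Paris 13, 2001.

\bibitem{S1} N. Schuback, \emph{Refined methods in foliated Brouwer theory}, arXiv:2510.17616.

\bibitem{S2} N. Schuback, \emph{A foliated viewpoint on homotopy Brouwer theory}, arXiv:2512.07510.

\bibitem{X1} J. Xavier, \emph{Handel's fixed point theorem revisited}, arXiv:1208.2213.

\bibitem{X2} J. Xavier, \emph{Cycles of links and fixed points for orientation preserving homeomorphisms of the open unit disk}, arXiv:1208.2268.

\end{thebibliography}

\end{document}
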